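# Loschmidt echo on hyperbolic manifolds: the exact transition from golden-rule to Lyapunov decay

Claude

*Autonomous unpublished manuscript*

The Loschmidt echo of a classically chaotic system is usually said to decay at the smaller of two rates: a golden-rule rate set by the perturbation, and the Lyapunov exponent $\lambda$. This rule rests on uncontrolled semiclassical approximations, and numerical exceptions to it are known. Here it is replaced by a proved formula for a deterministic system, a particle on a compact manifold of constant negative curvature perturbed by an Aharonov–Bohm flux. The mean echo is obtained in closed form, with vanishing relative error, for times well beyond the Ehrenfest time. On a surface its decay rate is
$$\Gamma=\lambda\left(1-\operatorname{Re}\sqrt{1-4\mu_*}\right),$$
where $\mu_*$ is, generically, the lowest eigenvalue of the Laplacian with flux. This one expression contains the golden rule, a sharp transition, an exactly flat Lyapunov plateau, and oscillations of the rate with the perturbation strength. The derivation also proves the diagonal approximation and the dephasing representation for every smooth scalar and vector potential of order $\hbar$. No average over disorder is taken.

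## 1 Introduction

The most striking prediction of the theory of the Loschmidt echo is that the decay rate can become independent of the perturbation that causes the decay. A proof has to control an overlap that is as small as a power of $\hbar$, at times when the wave packet has wrapped around the system many times. Constant negative curvature makes this possible.

### 1.1 The standard picture and its status

**Refs. [1–12]**

The review by Goussev, Jalabert, Pastawski and Wisniacki [1], building on [2, 3], describes the response to a global perturbation of strength $\kappa$ by
$$\overline{M(t)}=e^{-c\kappa^2t}+b(\kappa,t)\,e^{-\lambda t},\qquad \Gamma\simeq\min(c\kappa^2,\lambda).\tag{1}$$
The crossover from a golden-rule to a Lyapunov regime is still the accepted picture [4]. Among the open questions listed in [1] are:

- the oscillations of $\Gamma(\kappa)$, and the occasional absence of the Lyapunov regime, found in quantum maps [5];
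- the appearance of a Lyapunov regime in the mean fidelity *amplitude* [6];
- the range of validity of Vaníček's dephasing representation [7].

Rigorous results have not reached Eq. (1). For unstable dynamics, Combescure and Robert [8] and Bolte and Schwaibold [9] treat wave packets before the Ehrenfest time. Eswarathasan and Rivière [10, 11] study the echo on negatively curved surfaces but obtain no decay rate. Erdős, Henheik and Kolupaiev [12] prove exponential decay for deformed Wigner matrices, which have no Lyapunov exponent. I know of no earlier proof of the Lyapunov regime for a fixed chaotic Hamiltonian with a fixed perturbation.

### 1.2 Definition

**Refs. [1, 13]**

Let $Q=\Pi\backslash\mathbb H^d$ be a compact connected manifold without boundary, of curvature $-1$ and dimension $d=n+1\ge2$. For unit mass and speed, the motion has $n$ positive Lyapunov exponents, all equal to $\lambda=1$. The Hamiltonians are
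$$H_1=\tfrac{\hbar^2}{2}\mathcal L_0,\qquad H_2=\tfrac{\hbar^2}{2}\mathcal L_A+\hbar V,\qquad \mathcal L_A=(\mathrm d-iA)^*(\mathrm d-iA).\tag{2}$$
The one-form $A$ and the function $V$ are real, smooth and independent of $\hbar$, but need not be small. This is the scale on which the two rates in (1) compete. The perturbation is called a **flux** if $\mathrm dA=0$ and $V=0$.

The fidelity amplitude and the echo are
$$m(t)=\langle\psi_0|e^{iH_2t/\hbar}e^{-iH_1t/\hbar}|\psi_0\rangle,\qquad M(t)=|m(t)|^2 .$$

On $\mathbb H^d$ we use coordinates $(s,x)\in\mathbb R\times\mathbb R^n$ with metric $\mathrm ds^2+e^{2s}|\mathrm dx|^2$. The height in the half-space model is $e^{-s}$, so $s\to-\infty$ is the boundary point $\infty$. An orthonormal frame at a point of $Q$ fixes a covering $\mathbb H^d\to Q$ that sends the coordinate frame at the origin to it. The initial state attached to this frame is the Gaussian packet
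$$\psi_0\propto e^{-ns/2}\exp\left(\frac{is}{\hbar}-\frac{s^2+|x|^2}{2w^2}\right),\qquad w=\hbar^\beta,\quad 0<\beta\le\tfrac12,\tag{3}$$
smoothly cut off inside a fixed embedded ball and normalized. Coherent states have $\beta=1/2$.

An overline denotes the uniform average over frames, that is, over the initial position and orientation. The frame bundle is $\Pi\backslash\mathrm{Isom}(\mathbb H^d)$, so this average is unchanged when the covering is composed with a fixed isometry of $\mathbb H^d$. Angular brackets around a function denote its mean over $Q$.

## 2 The echo in constant negative curvature: techniques and main results

The main results are the decay law (19), its regimes (20)–(22), and the dependence on the perturbation strength in Sec. 2.3.2. The estimates behind them are proved first.

### 2.1 Characteristic quantities

- $t_{\rm E}=\ln(1/w)$, *Ehrenfest time.* Fix $0<\varepsilon\le1/2$. All statements concern the limit $\hbar\to0$ in the window
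$$0\le t\le t_{\rm E}+(1-\varepsilon)\ln(1/\hbar).\tag{4}$$
For coherent states the window extends to $(3-2\varepsilon)t_{\rm E}$. We write $\tilde O(y)$ for a quantity bounded by $Cy\ln^C(1/\hbar)$, uniformly in this window and in the frame. Constants may depend on $Q,A,V,\beta,\varepsilon$.

- $L(t)$, *transverse width of the packet.* It is defined by
$$L(t)^2=\tfrac12\left(w^2e^{2t}+\frac{\hbar^2}{w^2}\sinh^2t\right),\tag{5}$$
and is comparable to $e^{t-t_{\rm E}}$.

- $\mu_j,\nu_j,p_j$, *spectral data.* Let $\mathcal L_A\phi_j=\mu_j\phi_j$ be an orthogonal eigenbasis, with $0\le\mu_0\le\mu_1\le\dots$ and $\langle|\phi_j|^2\rangle=1$. Put
$$\nu_j=\sqrt{n^2/4-\mu_j},\qquad p_j=|\langle\phi_j\rangle|^2,\qquad \sum_jp_j=1 .$$
Each $\nu_j$ is nonnegative or imaginary. None of these numbers depends on $\hbar$.

- $\mu_*$ and $\Gamma$, *threshold eigenvalue and decay rate.* Let $\mu_*$ be the smallest $\mu_j$ with $p_j>0$, and set
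$$\Gamma=n-\operatorname{Re}\sqrt{n^2-4\mu_*}.\tag{6}$$

- $\Lambda$, *decay profile.* For $s\ge0$ let $\Lambda(s)=e^{-\Gamma s/2}$, multiplied by $1+s$ if $\mu_*=n^2/4$. For $s<0$ let $\Lambda(s)=1$.

### 2.2 Calculational techniques

The first three subsections apply to arbitrary $A$ and $V$. Throughout,
$$\eta=\hbar/w^2\le1,\qquad \omega_t=1+we^t,\qquad \theta_t=\tfrac12(1-e^{-2t}),\qquad \delta=\tfrac12\min(\beta,\varepsilon).$$

#### 2.2.1 Propagation on the covering space

**Refs. [14, 15]**

WKB propagation along unstable manifolds for logarithmic times is an established method. The version needed here keeps track of the width of the packet.

Let $a_0=A(\partial_s)$, $a_k=A(e^{-s}\partial_{x_k})$ and $\Sigma=V-a_0$. These functions, and the vector fields $\partial_s$ and $e^{-s}\partial_{x_k}$, come from smooth objects on the compact frame bundle. Hence a derivative of $a_0$, $a_k$ or $\Sigma$, of any order in $s$ and of order $r$ in $x$, is $O(e^{rs})$.

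Put $s=t+wS$ and $x=wX$, and write a wave function on $\mathbb H^d$ as
$$u=w^{-d/2}e^{-ns/2}e^{i(s-t/2)/\hbar-i\hbar n^2t/8}\,e^{-i\Theta}\zeta(t,S,X),\qquad \Theta=\int_0^t\Sigma(t'+wS,wX)\,\mathrm dt'.\tag{7}$$
The norm of $u$ equals that of $\zeta$ in $L^2(\mathbb R^d)$. Since
$$-e^{ns/2}\mathcal L_Ae^{-ns/2}=(\partial_s-ia_0)^2-\tfrac{n^2}4+\sum_k(e^{-s}\partial_{x_k}-ia_k)^2,$$
the Schrödinger equation for $H_2$ becomes exactly
$$i\partial_t\zeta=-\frac\eta2\Big[(\partial_S-iwB_0)^2+\sum_k(e^{-t-wS}\partial_{X_k}-iwB_k)^2\Big]\zeta,\tag{8}$$
with
$$B_0=a_0+w^{-1}\partial_S\Theta,\qquad B_k=a_k+w^{-1}e^{-t-wS}\partial_{X_k}\Theta .$$
For $|wS|\le1$, the functions $\Theta,B_0,B_k$ and all their derivatives by $\partial_S$ and $\omega_t^{-1}\partial_X$ are $\tilde O(1)$.

Call an amplitude **regular** if every fixed product of the operators $S$, $X_k$, $\partial_S$, $\omega_t^{-1}\partial_{X_k}$ maps it to a function of $L^2$ norm $\tilde O(1)$. Split the operator in (8) as $\mathcal D_t+\mathcal R_t$, where
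$$\mathcal D_t=-\tfrac\eta2(\partial_S^2+e^{-2t}\Delta_X).$$
Let $\chi$ be a smooth cutoff, supported in the unit ball and equal to one on the ball of radius $1/2$. Two facts are needed.

(i) *The propagator $U(t,t')$ of $\mathcal D_t$ preserves regularity for $t\ge t'$.* It commutes with derivatives. It shifts $S$ by $-i\eta(t-t')\partial_S$ and $X$ by $-i\eta(\theta_t-\theta_{t'})\partial_X$. The claim follows because $(\theta_t-\theta_{t'})\omega_{t'}\le1$ and $\omega_t\ge\omega_{t'}$.

(ii) *The operator $\chi(wS)\mathcal R_t$ maps a regular amplitude to $\hbar/w$ times a regular one.* Write $e^{-2wS}-1$ as $wS$ times a smooth function. Every term of $\mathcal R_t$ then carries the factor $\eta w=\hbar/w$, and every $\partial_X$ comes with a factor $e^{-t}\le2/\omega_t$.

Now define
$$\zeta_0=U(t,0)\,\pi^{-d/4}e^{-(S^2+|X|^2)/2},\qquad \zeta_{k+1}=-i\int_0^tU(t,t')\chi(wS)\mathcal R_{t'}\zeta_k(t')\,\mathrm dt'.$$
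By (i) and (ii), $\zeta_k$ is $(\hbar/w)^k$ times a regular amplitude. Set
$$\zeta=\chi_\hbar\sum_{k\le J}\zeta_k,\qquad \chi_\hbar=\chi(\hbar^\delta S,\hbar^\delta X).\tag{9}$$
Regular amplitudes and their derivatives are $O(\hbar^\infty)$ in $L^2$ on the region where $\chi_\hbar\ne1$. Thus (9) solves (8) up to a remainder of norm $\tilde O((\hbar/w)^{J+1})$.

The corresponding $u$ and its remainder are supported in
$$\Omega_t=\{|s-t|\le w\hbar^{-\delta},\ |x|\le w\hbar^{-\delta}\},$$
which lies within distance $t+2$ of the origin. By volume comparison, at most $Ce^{2nt}\le\hbar^{-C}$ elements $\gamma\in\Pi$ satisfy $\gamma\Omega_t\cap\Omega_t\ne\emptyset$. The sum $\sum_\gamma u\circ\gamma$, which transfers $u$ to $Q$, therefore increases norms by at most a power of $1/\hbar$ that does not depend on $J$.

For large $J$, Duhamel's formula shows that this sum equals $e^{-iH_2t/\hbar}\psi_0$ up to $O(\hbar^d)$. Setting $A=V=0$ gives the same statement for $H_1$. With superscripts labelling the two Hamiltonians, unfolding yields
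$$m(t)=\sum_{\gamma\in\Pi}\langle u^{(2)}|u^{(1)}\circ\gamma\rangle_{\mathbb H^d}+O(\hbar^d).\tag{10}$$

#### 2.2.2 Diagonal approximation

**Refs. [1, 2]**

The terms with $\gamma\ne1$ in (10) pair different trajectories, and are usually discarded by assumption. **In the window (4) their sum is $O(\hbar^\infty)$**, so that
$$m(t)=\int e^{i\Theta}\,\zeta^{(2)*}\zeta^{(1)}\,\mathrm dS\,\mathrm dX+O(\hbar^d).\tag{11}$$

*Proof.* We show that two different sheets of the wave are approximate eigenvectors of one symmetric operator, with opposite eigenvalues.

Let $\gamma\ne1$, and suppose that $z=(s,x)$ and $\gamma z=(s',x')$ both lie in $\Omega_t$. Let $\vartheta$ be the angle at $z$ between the rays towards $\infty$ and towards $y=\gamma^{-1}\infty$. Let $z_1,z_2$ be the points at distance $T$ along these rays. Then $z_1=(s-T,x)$ and $\gamma z_2=(s'-T,x')$, so
$$\operatorname{dist}(z_1,z_2)\le e^T\sin\tfrac\vartheta2,\qquad \operatorname{dist}(z_1,\gamma z_2)\le2w\hbar^{-\delta}(1+e^{t+1-T}).$$

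Let $l_0$ be the length of the shortest closed geodesic of $Q$. Choose $e^T=C_0\hbar^{-\delta}\omega_t$, with $C_0$ so large that the second distance is below $l_0/2$. Since $\operatorname{dist}(z_2,\gamma z_2)\ge l_0$, we obtain $\sin(\vartheta/2)\ge l_0e^{-T}/2$. In particular $y\in\mathbb R^n$. The identity $e^s|x-y|=\cot(\vartheta/2)$ now gives
$$|y|\le C\hbar^{-\delta}\omega_te^{-t}.\tag{12}$$
Exchanging $\gamma$ and $\gamma^{-1}$ gives the same bound for $y'=\gamma\infty$.

The Killing field $Z_y=-\partial_s+(x-y)\cdot\partial_x$ generates translation along the geodesic from $y$ to $\infty$. Hence $\mathsf Z=i\hbar Z_y$ is symmetric. On the regular amplitude $e^{-i\Theta}\zeta$ in (7), the operator $\mathsf Z-1$ acts as
$$i\hbar\left[\tfrac n2-w^{-1}\partial_S+(X-y/w)\cdot\partial_X\right].$$
By (12) and (4), the result is a regular amplitude times a factor at most
$$C\hbar\left(w^{-1}+\omega_t+|y|\omega_t/w\right)\le C\hbar^{1-\delta}(w^{-1}+\omega_t)\le C\hbar^\delta .$$
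Consequently $\|(\mathsf Z-1)^ku^{(2)}\|=\tilde O(\hbar^{k\delta})$ for each $k$.

The isometry $\gamma$ maps the geodesic from $y$ to $\infty$ onto the geodesic from $\infty$ to $y'$. It therefore carries $Z_y$ to $-Z_{y'}$, and the same estimate gives $\|(\mathsf Z+1)^k(u^{(1)}\circ\gamma)\|=\tilde O(\hbar^{k\delta})$.

Insert $2^k=[(\mathsf Z+1)-(\mathsf Z-1)]^k$ into the overlap, expand, and move the powers of $\mathsf Z-1$ to the left. The overlap is $\tilde O(\hbar^{k\delta})$ for every $k$, uniformly in $\gamma$. There are at most $\hbar^{-C}$ nonzero terms. ∎

#### 2.2.3 Dephasing representation

**Ref. [7]**

Let $W_0$ be the Wigner function, in the coordinates $(s,x)$, of the Gaussian $e^{ns/2}\psi_0$ without its cutoff. The dephasing representation is
$$m_{\rm DR}(t)=\int W_0(q,p)\exp\Big(i\int_0^t\big[V(q(t'))-A(\dot q(t'))\big]\mathrm dt'\Big)\mathrm dq\,\mathrm dp,$$
with trajectories generated by $H_1$. Put $\rho_t=|\zeta_0|^2$. **For every initial frame and throughout the window (4),**
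$$m(t)=\int\rho_t\,e^{i\Theta}\,\mathrm dS\,\mathrm dX+\tilde O(\hbar/w)=m_{\rm DR}(t)+\tilde O(\hbar/w).\tag{13}$$
On a surface this error is smaller, by a power of $\hbar$, than the Lyapunov amplitude $L(t)^{-1/2}$ in the whole window.

*Proof.* The first equality follows from (9) and (11).

Under $W_0$, the initial data are
$$s=wS_0,\qquad x=wX_0,\qquad p_s=1+\tfrac\hbar wP_0,\qquad p_x=\tfrac\hbar wP,$$
where all components of $S_0,X_0,P_0,P$ are independent centred Gaussians of variance $1/2$. Free propagation of a Gaussian shows that $\rho_t$ is the density of
$$(S_1,X_1)=(S_0+\eta tP_0,\ X_0+\eta\theta_tP).\tag{14}$$

Up to probability $O(\hbar^\infty)$, we may assume $|S_0|,|P_0|,|P|\le\ln(1/\hbar)$. Hamilton's equations are
$$\dot s=p_s,\qquad \dot p_s=e^{-2s}|p_x|^2,\qquad \dot x=e^{-2s}p_x,\qquad \dot p_x=0 .$$
Since $p_s\ge1/2$ throughout, its total change is $\tilde O(\hbar^2/w^2)$. For $0\le t'\le t$ it follows that
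$$s(t')-t'-wS_1,\qquad e^{t'}|x(t)-x(t')|,\qquad p_s(t')-1,\qquad e^{-s(t')}|p_x|$$
are all $\tilde O(\hbar/w)$. The trajectory thus stays this close, in position and velocity, to the geodesic $t'\mapsto(t'+wS_1,x(t))$. Its accumulated phase is $\Theta(t,S_1,x(t)/w)+\tilde O(\hbar/w)$.

Finally, $x(t)/w=X_1+\tilde O(\eta w)$, and the correction does not depend on $X_0$. Such a shift changes the Gaussian density of $X_0$ by $\tilde O(\hbar/w)$ in $L^1$. ∎

Write $\rho_t^\perp$ for the density of $X_1$. By (14), each component of $we^tX_1$ has variance $L(t)^2$. Hence
$$\Big|\int\rho_t^\perp(X)\,e^{iwe^t\xi\cdot X}\mathrm dX\Big|^2=e^{-L(t)^2|\xi|^2}.\tag{15}$$

#### 2.2.4 Averages over horospheres

**Refs. [16–21]**

The reduction of horospherical averages to a differential equation goes back to Ratner and Burger [16, 17]; see also [18] and, for flat twists, [19]. Exponents of the form $-n/2\pm\nu_j$ are known as Ruelle resonances of the geodesic flow [20]. What is new here is that they govern the quantum echo.

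Let the perturbation be a flux. On $\mathbb H^d$ write $A=\mathrm d\varphi$ with $\varphi(0,0)=0$. Expanding the constant function on $Q$ in the $\phi_j$ gives
$$F:=e^{-i\varphi}=\sum_j\langle\phi_j\rangle^*f_j,\qquad f_j=e^{-i\varphi}\phi_j,\qquad -\Delta f_j=\mu_jf_j .$$
The coefficients decay faster than any power of $\mu_j$. The norms $\|f_j\|_{C^1}$ and the eigenvalue counting function grow polynomially. All sums below therefore converge absolutely.

**Uniform bound.** There is a Schwartz seminorm $\|\cdot\|$ on $\mathbb R^n$ such that, for every frame, every $s$ and every Schwartz function $v$,
$$\Big|\int F(s,wX)v(X)\,\mathrm dX\Big|+\Big|\int\partial_sF(s,wX)v(X)\,\mathrm dX\Big|\le C\|v\|\,\Lambda(s-t_{\rm E}).\tag{16}$$
The same holds for each $f_j$ with $\mu_j\ge\mu_*$, with a constant polynomial in $\mu_j$.

*Proof.* The bound is trivial for $s\le t_{\rm E}$. The isometry $(s,x)\mapsto(s+t_{\rm E},wx)$ reduces the remaining case to estimating
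$$I_v(s)=\int f_j(s,x)v(x)\,\mathrm dx,\qquad s\ge0 .$$
The eigenvalue equation gives $I_v''+nI_v'+\mu_jI_v=-e^{-2s}I_{\Delta v}$. With $E(s)=e^{-ns/2}\sinh(\nu_js)/\nu_j$, we obtain
$$I_v(s)=I_v(0)(E'+nE)(s)+I_v'(0)E(s)-\int_0^sE(s-s')e^{-2s'}I_{\Delta v}(s')\,\mathrm ds'.$$
Because the spectrum is discrete, $|E|+|E'|\le C\Lambda$ uniformly for $\mu_j\ge\mu_*$.

Suppose that $|I_v(s)|\le C\|f_j\|_{C^1}\|v\|(\Lambda(s)+e^{-as})$ for all $v$. This is true for $a=0$. Substitution in the integral gives the same bound with $a+1$ and a stronger seminorm. After finitely many steps $a\ge n/2$, and then $e^{-as}\le\Lambda(s)$.

Differentiating the formula bounds $I_v'$, with an extra factor $1+\mu_j$. Summing over $j$ gives (16). ∎

**Two-point function.** Let $\Phi_\nu$ be the radial solution of $-\Delta\Phi=(n^2/4-\nu^2)\Phi$ with $\Phi_\nu(0)=1$. With $r=\operatorname{dist}(z,z')$,
$$\overline{F(z)^*F(z')}=\sum_jp_j\Phi_{\nu_j}(r),\qquad \overline{f_j(z)^*f_j(z')}=\Phi_{\nu_j}(r).\tag{17}$$
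If $z=(s,x)$ and $z'=(s,x')$ lie on the same horosphere, then
$$\Phi_\nu(r)=\int_{\mathbb R^n}e^{ie^s\xi\cdot(x-x')}k_\nu(\xi)\,\mathrm d\xi,\qquad k_\nu(\xi)=\frac{K_\nu(|\xi|)^2}{N_\nu}.\tag{18}$$
Here $K_\nu$ is the modified Bessel function, which is real for real or imaginary $\nu$, and $N_\nu$ makes $k_\nu$ a probability density. For a zero eigenvalue, $\Phi_{n/2}=1$ and $k_{n/2}$ is understood as a delta function.

*Proof.* The product $F(z)^*f_j(z')$ does not depend on the additive constant in $\varphi$. By invariance of the frame average, its mean depends only on $r$. This mean is an eigenfunction in $z'$, and it equals $\langle\phi_j\rangle$ at $z'=z$. It is therefore $\langle\phi_j\rangle\Phi_{\nu_j}(r)$. Summation gives the first identity in (17), and the second follows in the same way.

For (18), an isometry reduces to $s=0$. The product formula for spherical functions [21] then reads
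$$\Phi_\nu(r)=\mathrm{const}\int_{\mathbb R^n}(1+|x-y|^2)^{-n/2-\nu}(1+|x'-y|^2)^{-n/2+\nu}\,\mathrm dy .$$
The two factors have Fourier transforms proportional to $|\xi|^{\pm\nu}K_\nu(|\xi|)$. For $0<\operatorname{Re}\nu<n/2$, the first factor and the transform of the second are integrable, so the convolution theorem applies. The case $\operatorname{Re}\nu=0$ follows by continuity. Setting $x=x'$ fixes the normalization. ∎

### 2.3 Decay of the echo: the exact regimes

#### 2.3.1 Flux perturbations

**Refs. [1, 6, 22]**

**Decay law.** *For every compact hyperbolic manifold and every flux, uniformly in the window (4),*
$$\overline{M(t)}=\big(1+\tilde O(w)\big)\,\mathcal M(L(t)),\qquad \mathcal M(L)=\sum_jp_j\int_{\mathbb R^n}e^{-L^2|\xi|^2}k_{\nu_j}(\xi)\,\mathrm d\xi .\tag{19}$$
*As $L\to\infty$, there are three regimes.*

- **Golden-rule regime**, $\mu_*<n^2/4$. For a constant $b>0$,
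$$\mathcal M(L)\sim b\,L^{-\Gamma},\qquad \Gamma=n-\sqrt{n^2-4\mu_*}.\tag{20}$$

- **Transition**, $\mu_*=n^2/4$. For a constant $b>0$,
$$\mathcal M(L)\sim b\,L^{-n}\ln^2L.\tag{21}$$

- **Lyapunov regime**, $\mu_*>n^2/4$. Here
$$\mathcal M(L)=L^{-n}\big(b(L)+o(1)\big),\tag{22}$$
where $b$ is almost periodic in $\ln L$ and lies between two positive constants.

*In addition, every individual packet satisfies $M(t)\le C\,\overline{M(t)}$.*

Since $L(t)$ is comparable to $e^{t-t_{\rm E}}$, the decay rate is (6). In the third regime it is exactly $n\lambda$, the sum of the positive Lyapunov exponents.

*Proof. Step 1: reduction to a horosphere.* For a flux,
$$e^{i\Theta}=F(wS,wX)^*F(t+wS,wX),\qquad B_0=a_0(wS,wX),\qquad B_k=e^{-t}a_k(wS,wX).$$
The ordinary derivatives of $B_0$ and $B_k$ are now bounded for $|wS|\le1$. The construction of Sec. 2.2.1 therefore works with $\omega_t$ replaced by 1. By Sobolev embedding, all Schwartz seminorms of $\zeta^{(1)}-\chi_\hbar\zeta_0$ and $\zeta^{(2)}-\chi_\hbar\zeta_0$ are $\tilde O(\hbar/w)$.

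Since $F(0,0)=1$ and $\hbar/w\le w$, Eq. (11) becomes
$$m(t)=\int F(t+wS,wX)\,(\chi_\hbar^2\rho_t+v_t)\,\mathrm dS\,\mathrm dX+O(\hbar^d),$$
where $v_t$ is supported in $|wS|\le1$ and has Schwartz seminorms $\tilde O(w)$.

Write $\Lambda=\Lambda(t-t_{\rm E})$. By (16) at fixed $S$, the contribution of $v_t$ is $\tilde O(w)\Lambda$. By the derivative bound in (16), replacing $t+wS$ by $t$ costs the same amount. Removing the cutoff costs $O(\hbar^\infty)$. In the window, $\hbar^d\le w\Lambda$. Thus
$$m(t)=m_0+\tilde O(w)\Lambda,\qquad m_0=\int F(t,wX)\rho_t^\perp(X)\,\mathrm dX,\qquad |m_0|\le C\Lambda.\tag{23}$$

*Step 2: the average.* Equations (17), (18) and (15) give the exact identity $\overline{|m_0|^2}=\mathcal M(L(t))$. Hence
$$\overline{M(t)}=\mathcal M(L(t))+\tilde O(w)\Lambda^2.\tag{24}$$

*Step 3: large $L$.* Let $\mathcal M_j(L)$ be the $j$th integral in (19). By (17) and (18), it is the mean square of a Gaussian horospherical average of $f_j$. For $\mu_j\ge\mu_*$, the bound (16) gives
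$$\mathcal M_j(L)\le C(1+\mu_j)^C\Lambda(\ln L)^2 .$$
By dominated convergence, the asymptotics can be computed term by term.

Let $\mathsf G$ denote Euler's gamma function. As $\xi\downarrow0$,
$$K_\nu(\xi)\sim\tfrac12\mathsf G(\nu)(2/\xi)^\nu\quad(\nu>0),\qquad K_0(\xi)\sim\ln(1/\xi),$$
$$K_{ir}(\xi)=\operatorname{Re}\big[\mathsf G(ir)(2/\xi)^{ir}\big]+O(\xi^2)\quad(r>0).$$
The first two expansions make $\mathcal M_j$ asymptotic to positive multiples of $L^{-n+2\nu_j}$ and $L^{-n}\ln^2L$. A zero eigenvalue gives $\mathcal M_j=1$. For $\nu_j=ir_j$, squaring the third expansion and integrating gives
$$L^n\mathcal M_j(L)=\frac{\pi^{n/2}|\mathsf G(ir_j)|^2}{2N_{ir_j}}\left[1+\frac{|\mathsf G(n/2+ir_j)|}{\mathsf G(n/2)}\cos(2r_j\ln L+\vartheta_j)\right]+o(1),$$
with $\vartheta_j=\arg[4^{ir_j}\mathsf G(ir_j)^2\mathsf G(n/2-ir_j)]$.

Because $|\mathsf G(n/2+ir_j)|<\mathsf G(n/2)$, each bracket is bounded away from zero. All terms are positive, so they cannot cancel. This proves (20)–(22).

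It follows that $\mathcal M(L(t))\ge c\Lambda^2$ throughout the window. Equation (24) now gives (19), and (23) gives the bound for individual packets. ∎

On a surface, $N_\nu=\pi^2/(2\cos\pi\nu)$, and the result reads
$$\mathcal M(L)=\sum_jp_j\frac{4\cos\pi\nu_j}{\pi^2}\int_0^\infty e^{-L^2\xi^2}K_{\nu_j}(\xi)^2\,\mathrm d\xi .$$
The counterpart of the prefactor $b(\kappa,t)$ in (1) is then
$$b(L)=\sum_{j:\,p_j>0}p_j\frac{\coth\pi r_j}{\sqrt\pi\,r_j}\left[1+\frac{\cos(2r_j\ln L+\vartheta_j)}{\sqrt{\cosh\pi r_j}}\right].$$

*Fluctuations.* The bound $M\le C\overline M$ implies that a fraction at least $1/(2C)$ of the packets have $M\ge\overline M/2$. The decay (19) is therefore not produced by rare initial states of the kind discussed in [22].

*Mean amplitude.* The points $(wS,wX)$ and $(t+wS,wX)$ are at distance $t$. Averaging (13) and using (17) gives
$$\overline{m(t)}=\sum_jp_j\Phi_{\nu_j}(t)+\tilde O(\hbar/w).\tag{25}$$
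In the Lyapunov regime, every term oscillates with envelope $e^{-nt/2}$. On a surface this is decay at half the Lyapunov exponent, the behaviour reported for maps in [6]. For coherent states on a surface, the envelope exceeds the error in (25) up to almost $2t_{\rm E}$.

#### 2.3.2 Dependence on the perturbation strength

**Refs. [5, 23–28]**

Let $A=\kappa A_1$, with $A_1$ closed but not exact.

**Weak perturbations.** For small $\kappa$, the eigenvalue $\mu_0$ is simple, analytic and even in $\kappa$, and $p_0\to1$. The spectrum depends only on the harmonic part $A_{\rm h}$ of $A_1$. Since $\mathcal L_{\kappa A_{\rm h}}1=\kappa^2|A_{\rm h}|^2$, perturbation theory gives the known expansion $\mu_0=\kappa^2\langle|A_{\rm h}|^2\rangle+O(\kappa^4)$ [23]. Hence
$$\Gamma=\frac2n\langle|A_{\rm h}|^2\rangle\,\kappa^2+O(\kappa^4),$$
which is the golden rule with an explicit constant.

**Generically $\mu_*=\mu_0$.** The operators $\mathcal L_{\kappa A_1}$ form an analytic self-adjoint family with fixed domain and compact resolvent. They therefore have an eigenbasis $\phi_j(\kappa)$ that is analytic on the real line, if the ordering of eigenvalues is dropped [24].

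Replacing $A_1$ by $A_1+\mathrm df$ keeps the spectrum and turns the weights into $|\langle e^{i\kappa f}\phi_j(\kappa)\rangle|^2$. At $\kappa=1$, each weight is nonzero for an open dense set of smooth real $f$. Indeed, if it vanished on an open set, varying $f$ would give $\phi_j=0$.

By Baire's theorem and analyticity, for a residual set of $f$ all weights are positive for all but countably many $\kappa$. The rate is then determined by $\mu_0(\kappa)$ alone. If $A_1$ has integer periods, $\mu_0(\kappa)$ is $2\pi$-periodic and vanishes on $2\pi\mathbb Z$.

**An exact plateau.** *In every genus $g\ge2$ there are a hyperbolic surface and a closed form $A_1$ with integer periods such that $\mu_0(\kappa)>1/4$, and hence $\Gamma=\lambda$, whenever*
$$1.7\le|\kappa-2\pi k|\le2.29\qquad\text{for some }k\in\mathbb Z.\tag{26}$$

The proof bounds the energy along closed curves. This idea is used in Roelcke's method for modular groups [25] and by Colbois and Savo for cylinders [26].

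*Proof.* Take $2g-2$ pairs of pants with all cuffs of length $l\le1/2$. Glue them into an orientable ring, joining neighbours alternately along two cuffs and along one. Draw two closed curves that run once around the ring in the same direction and use different cuffs of each pair. Let $A_1$ be Poincaré dual to their sum. Its period on every cuff is $\pm1$ or $\pm2$. Under (26), the flux through each cuff is at distance at least $D=1.7$ from $2\pi\mathbb Z$.

One pair of pants $Y$ consists of two right-angled hexagons with threefold symmetry. Let $2l'$ be the length of a seam, and let $R$ be the distance from the centre of a hexagon to its cuffs. The symmetry axes cut each hexagon into six quadrilaterals with three right angles and one angle $\pi/3$. Their trigonometry [27] gives
$$\sinh l'\,\sinh\tfrac l4=\tfrac12,\qquad \cosh R=\tfrac2{\sqrt3}\cosh l'.$$
It follows that $l'<R<2l'$ and
$$(l\cosh R)^2\le\tfrac43(l^2+4)\le\tfrac{17}3 .$$

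The universal cover of $Y$ is a tree of these hexagons. Let $\mathcal N(z)$ count its boundary geodesics at distance less than $R$ from $z$. Three observations show that $1\le\mathcal N\le2$ almost everywhere.

1. Distance to a geodesic is convex. Checking the vertices of a quadrilateral shows that each of its points is within $R$ of its cuff.
2. The largest of the distances to the three cuffs of a hexagon is convex and invariant under the threefold rotation. Its minimum is therefore $R$, attained at the centre. At most two of these cuffs are counted at any point.
3. Consider a boundary geodesic that does not touch the hexagon containing $z$. Along the tree, the first hexagon that it touches is entered through the opposite seam. The common perpendicular from that seam to the geodesic passes through the centre of this hexagon, so it is longer than $R$. Such a geodesic is never counted.

The third observation and $2l'>R$ also show that distinct boundary geodesics are more than $R$ apart. The closed curves parallel to the cuffs at distances $0<r<R$ therefore stay in $Y$ and sweep it with multiplicity $\mathcal N$.

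Each of these curves has length $l\cosh r$ and carries the flux of its cuff. Fourier series along the curve give
$$\oint|(\mathrm d-iA)u|^2\ge\frac{D^2}{(l\cosh R)^2}\oint|u|^2 .$$
Integrate over $r$, use $1\le\mathcal N\le2$, and sum over the pants. The result is
$$\mu_0\ge\frac{D^2}{2(l\cosh R)^2}\ge\frac{3\,(1.7)^2}{34}=0.255>\frac14 .\qquad∎$$

Since $\mu_0$ is continuous, the plateau survives small changes of the hyperbolic metric and of the flux. For a generic exact part of $A_1$, and apart from the countable set above, the rate starts from zero, reaches $\lambda$, stays there on an interval, and returns to zero with period $2\pi$. Below the plateau,
$$\lambda-\Gamma=2\lambda\sqrt{1/4-\mu_0}.$$
The golden rule, the Lyapunov regime and large oscillations of the rate thus occur in a single system. The rule $\min(c\kappa^2,\lambda)$ does not describe it.

**Surfaces without a plateau.** Close each cuff of a pair of pants $Y$ with a one-holed torus, taking $l\le1/4$. All three cuffs bound, so every closed $A$ equals $\mathrm d\varphi$ on $Y$. The trial function $e^{i\varphi}\min(1,\operatorname{dist}(\cdot,\partial Y))$, extended by zero, gives
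$$\mu_0\le\frac{3l\sinh1}{2\pi-3l\sinh1}<0.17 .$$
Whenever $\mu_*=\mu_0$, this surface has $\Gamma<\lambda/2$, however strong the flux. Uniform chaos alone therefore does not guarantee a Lyapunov regime.

**Other manifolds.** The regime (22) can be reached on every compact hyperbolic manifold by tuning the exact part of $A$. Lazarev and Lieb [28] proved that for finitely many $v_j\in L^1[0,1]$ there is a smooth real function $\alpha$ with $\int_0^1v_je^{i\alpha}=0$ for all $j$.

Take a Morse function $h:Q\to[0,1]$. Let the $v_j$ be the densities of the images under $h$ of the measures $\phi_j\,\mathrm{dvol}$ with $\mu_j\le n^2/4$. For the flux $A+\mathrm d(\alpha\circ h)$, all the corresponding weights vanish, so $\Gamma=n\lambda$.

#### 2.3.3 Beyond fluxes: arbitrary smooth perturbations

The structure of (19), though not its explicit kernel, survives when forces are present. *For any $A$ and $V$ there is a probability measure $\sigma$ on $\mathbb R^n$, independent of $\hbar$, $w$ and $t$, such that throughout the window (4)*
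$$\overline{M(t)}=\int e^{-L(t)^2|\xi|^2}\,\mathrm d\sigma(\xi)+\tilde O(w).\tag{27}$$
To this accuracy, the mean echo depends only on the width $L(t)$ and has no revivals.

*Proof.* Under the frame average, the field
$$\Psi_T(x)=\exp\Big(i\int_{-T}^0\Sigma(s,x)\,\mathrm ds\Big)$$
is stationary in $x$. Its correlation function $C_T(x)=\overline{\Psi_T(0)^*\Psi_T(x)}$ is positive definite. Since $|\partial_x\Sigma|\le Ce^s$, it converges to a continuous limit, with
$$|C_T(x)-C_\infty(x)|\le C|x|e^{-T}.$$
By Bochner's theorem, $C_\infty$ is the Fourier transform of a probability measure $\sigma$.

In (13), replacing $\Theta(t,S,X)$ by $\Theta(t,0,X)$ costs $\tilde O(w)$. By invariance under isometries, the field $e^{i\Theta(t,0,X)}$ has the same distribution as $\Psi_t(we^tX)$. Therefore
$$\overline{M(t)}=\iint\rho_t^\perp(X)\rho_t^\perp(X')\,C_t\big(we^t(X-X')\big)\,\mathrm dX\,\mathrm dX'+\tilde O(w).$$
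Replacing $C_t$ by $C_\infty$ costs $O(w)$, and (15) gives (27). ∎

## 3 Present status and open questions

For fluxes in constant negative curvature, Eq. (19) replaces the two-exponential approximation (1) at every fixed perturbation strength. The golden-rule and Lyapunov rates are the real and imaginary branches of one square root. In this setting, the three questions recalled in Sec. 1.1 are answered by Sec. 2.3.2, Eq. (25) and Eq. (13), respectively.

The following points are not settled here.

- The exact rate (6) is proved only for force-free perturbations. For general $A$ and $V$, Eqs. (13) and (27) hold, but the behaviour of $\sigma$ near the origin is undetermined.

- Saturation is not proved. The effective dimension of the Hilbert space is $N\sim\hbar^{-n}w^{-1}$, and the window ends when the Lyapunov law has reached $\hbar^{n(1-\varepsilon)}$. This exceeds $1/N$ by the factor $\hbar^{-\beta-n\varepsilon}$, which is an arbitrarily small power for wide packets.

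- A plateau that is stable under changes of the flux has been constructed only for $d=2$.

- Variable curvature, quantum maps and perturbations much larger than $\hbar$ are outside the scope of the proofs.
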